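\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}

\begin{document}

\title[Counting critical points]{A short computation of the minimal number
of critical points in dimensions $(4,3)$, $(8,5)$ and $(16,9)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Funar, Pintea and Zhang for the least
number of critical points of maps between certain connected sums of products
of spheres. The lower bound is the Euler characteristic of the source, and
it is attained by a map built from the multiplication of complex numbers,
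quaternions or octonions.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

For closed smooth manifolds $M$ and $N$, write $\varphi(M,N)$ for the least
number of critical points that a smooth map $M\to N$ can have. Superscripts
indicate dimensions. One would like to know when this number is neither
zero nor infinite, and what it is in that case.

Andrica and Funar \cite{AF} showed that in codimension at most two its only
finite values are $0$ and $1$, apart from a few pairs of dimensions. Building
on work of Antonelli \cite{Ant}, Funar, Pintea and Zhang \cite{FPZ} computed
$\varphi$ for a family of examples in dimensions $(4,3)$, $(8,5)$ and $(16,9)$,
on which it is unbounded. For the lower bound they show that the generic fiber
is a homotopy sphere, using the Nielsen--Schreier formula and the Hopf property
of free groups, and then apply the Gysin sequence. For the upper bound they
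glue suspended Hopf maps along a graph. They recognize the resulting manifold
by Haefliger's unknotting theorem, handle diagrams and Cerf's theorem.
Funar \cite{F} later treated many more manifolds in dimensions $(4,3)$ and
$(8,5)$, through the local classification of singularities and
$3$-manifold topology.

The purpose of this note is to prove the formula of \cite{FPZ} without any of
these tools. Set
\[
M_{e,c}=\sharp_e\, S^n\times S^n\ \sharp_c\, S^1\times S^{2n-1},
\qquad N_c=\sharp_c\, S^1\times S^n,
\]
an empty connected sum being a standard sphere.

\begin{theorem}\label{main}
Let $n$ be $2$, $4$ or $8$ and let $\Sigma$ be a homotopy $2n$-sphere. When
$n=2$, suppose that the complement of an open smooth disk in $\Sigma$ has a
smooth embedding in $S^4$. Then for all integers $e\geq c\geq 0$,
\[
\varphi(\Sigma\,\sharp\, M_{e,c},\,N_c)=2e-2c+2 .
\]
\end{theorem}

For $c\neq1$ this is Theorem 1.1 of \cite{FPZ}. The case $c=1$, left open
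there, needs no separate argument here.

In Section \ref{lower} we prove that $\varphi(M^{2n},N^{n+1})\geq\chi(M)$ for
all closed manifolds when $n$ is even. The argument takes place over a disk
around one critical value, which is why fundamental groups play no role.
In Section \ref{upper} we describe $M_{e,c}$ by equations $|x|^2=u(p)$,
$|y|^2=g(p)$, where $p$ runs over a plane domain, and use the map
$(p,x,y)\mapsto(p,xy)$. The manifolds are recognized by slicing a solid of
revolution. Apart from basic algebraic and differential topology, we only need
the classical fact, due to Smale and Mazur, that $\Sigma$ minus a point is
diffeomorphic to $\R^{2n}$.

\begin{remark}
Several ingredients are borrowed. The general position step in Section
\ref{lower} is also the starting point of \cite{FPZ}; compare
\cite[Lemma 11.4]{Mi2}. Euler characteristics are computed from local
contributions, for particular singularities, in \cite{FP}. The manifolds
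$\widehat X$ of Section \ref{upper} are familiar from the theory of special
generic maps \cite{Sa}. For $n=2$ our model is a $4$-manifold with a torus
action, as studied by Orlik and Raymond \cite{OR}, and the map is the quotient
by a circle. The product $xy$ comes from Kuiper's form of the Hopf map
\cite[\S 11]{Mi2}. The ideas of flattening a map at a singular point and of
hiding $\Sigma$ there are taken from \cite{AF,FPZ}.
\end{remark}

\section{A lower bound for the number of critical points}\label{lower}

\begin{proposition}\label{euler}
Let $n\geq2$ be even, and let $f:M^{2n}\to N^{n+1}$ be a smooth map of closed
manifolds with $k<\infty$ critical points. Then $0\leq\chi(M)\leq k$.
\end{proposition}

\begin{proof}
Choose disjoint closed disks centered at the critical values, and cut $M$ along
the preimages of their boundaries. These preimages are closed manifolds of odd
dimension, so $\chi(M)$ is the sum of the Euler characteristics of the
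connected pieces. By Ehresmann's theorem, a piece without critical points is
a bundle whose fiber is closed of odd dimension $n-1$, so it contributes zero.
There are at most $k$ other pieces. It suffices to show that each such piece
$W$ has $\chi(W)\in\{0,1\}$.

We take homology and Betti numbers $\beta_j$ with coefficients in $\Z/2\Z$.
Let $W$ lie over the disk $D$ with center $b$, and put $V=W\cap f^{-1}(b)$.
This closed subset of the interior of $W$ is the union of a finite set and a
submanifold of codimension $n+1$. By transversality a generic map of a disk of
dimension at most $n$ misses both, so the pair $(W,W\setminus V)$ is
$n$-connected. Moreover $W\setminus V$ is a bundle over $D\setminus\{b\}$, and
therefore deformation retracts onto $\partial W$. Thus
\begin{equation}\label{rel}
H_j(W,\partial W)=0\quad\text{for } j\leq n .
\end{equation}
By Lefschetz duality, $H_j(W)=0$ for $j\geq n$.

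Let $F^{n-1}$ be a fiber of $\partial W\to\partial D=S^n$. This bundle is
trivial over each hemisphere, so excision gives
\[
H_j(\partial W,F)\cong H_j(D^n\times F,\,S^{n-1}\times F)=0
\quad\text{for } j\leq n-1 .
\]
Together with \eqref{rel}, this shows that $H_j(F)\to H_j(W)$ is bijective for
$j\leq n-2$ and onto for $j=n-1$. Taking $j=0$, we see that the closed manifold
$F$ is nonempty and connected. Hence $\beta_{n-1}(W)\leq\beta_{n-1}(F)=1$, while
all other Betti numbers of $W$ and $F$ agree. Since $n-1$ is odd,
\[
\chi(W)=\chi(W)-\chi(F)=1-\beta_{n-1}(W)\in\{0,1\}. \qedhere
\]
\end{proof}

For even $n$, a connected summand $S^n\times S^n$ raises the Euler
characteristic by $2$, and a summand $S^1\times S^{2n-1}$ lowers it by $2$.
Starting from $\chi(\Sigma)=2$, we obtain:

\begin{corollary}\label{lowbound}
For even $n\geq 2$, every homotopy $2n$-sphere $\Sigma$ and all $e,c\geq0$,
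\[
\varphi(\Sigma\,\sharp\, M_{e,c},\,N_c)\geq 2e-2c+2 .
\]
If $e\leq c-2$, the left side is infinite.
\end{corollary}

\begin{remark}
The estimate of \cite{FPZ} concerns critical values and also allows odd $n$,
but it requires hypotheses on the homotopy groups of $M$ and $N$.
Theorem \ref{main} involves only critical points and even $n$.
\end{remark}

\section{Solids of revolution and multiplication maps}\label{upper}

In view of Corollary \ref{lowbound}, the following proposition completes the
proof of Theorem \ref{main}.

\begin{proposition}\label{upbound}
Under the hypotheses of Theorem \ref{main}, some smooth map
$\Sigma\,\sharp\, M_{e,c}\to N_c$ has at most $2e-2c+2$ critical points.
\end{proposition}

Let $\K=\R^n$ be the complex numbers, the quaternions or the octonions. We use
only that the product is bilinear and that $|xy|=|x|\,|y|$.

A \emph{defining function} of a manifold with boundary $X$ is a smooth function
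$\rho\geq0$ which vanishes exactly on $\partial X$ and has $d\rho\neq0$ there.
It determines a manifold without boundary
\[
\widehat X=\{(p,y)\in X\times\K \;:\; |y|^2=\rho(p)\}.
\]
The ratio of two defining functions is smooth and positive on $X$, so rescaling
$y$ identifies the manifolds which they determine. For compact $X$, the
manifold $\widehat X$ is the boundary of $X\times D^n$ with its corners
rounded. Consequently
\begin{equation}\label{rules}
\widehat{D^l}\cong S^{l+n-1},\qquad
\widehat{S^k\times D^l}\cong S^k\times S^{l+n-1},\qquad
\widehat{X\natural Y}\cong\widehat X\,\sharp\,\widehat Y,
\end{equation}
where $\natural$ denotes a boundary connected sum. The last rule holds because
the product of a $1$-handle with $D^n$ is a $1$-handle. Orientations will not
matter, since products of spheres admit reflections.

In the $(u,t)$-plane, take the disk of radius $R=3e+4$ about the origin. Remove
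from it the $e$ open unit disks with centers $(a_j,3j)$, where $a_j=2$ for
$1\leq j\leq c$ and $a_j=0$ for $c<j\leq e$. What remains is the set
$\{g\geq0\}$, where
\[
g(u,t)=(R^2-u^2-t^2)\prod_{j=1}^e\bigl((u-a_j)^2+(t-3j)^2-1\bigr).
\]
Let $P=\{u\geq0,\ g\geq0\}$ be its right half. This is a half-disk with $c$
holes and with $e-c$ notches in its straight side, so it has $2e-2c+2$ corners.
We associate two manifolds with boundary to $P$.
\begin{enumerate}
\item The surface $Q$ is $P$ with its corners straightened. It has the same
underlying space as $P$, and the same smooth structure on the complement
$P^*$ of the corners. The product $ug$ is a defining function of $P^*$.
\item The solid of revolution $\Omega$ is
$\{(x,t)\in\K\times\R : (|x|^2,t)\in P\}$. It has $g(|x|^2,t)$ as a defining
function, because $dg\neq0$ where $g=0$, and $\partial g/\partial t\neq0$ at
the corners.
\end{enumerate}

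\begin{lemma}\label{identify}
There are diffeomorphisms $\widehat Q\cong N_c$ and
$\widehat\Omega\cong M_{e,c}$.
\end{lemma}

\begin{proof}
The surface $Q$ is a disk with $c$ holes, that is, $\natural_c\,S^1\times D^1$.
So \eqref{rules} gives the first claim.

The solid $\Omega$ is a convex $(n+1)$-ball with $e$ holes at different
heights. The hyperplanes $t=3j+\frac32$, for $1\leq j<e$, meet it in round
$n$-disks. They display it as a boundary connected sum of balls with one hole
each. For $j>c$ the hole is a smaller convex ball, and the summand is
$S^n\times D^1$. For $j\leq c$ the hole is a tubular neighborhood of the round
$(n-1)$-sphere $\{|x|^2=2,\ t=3j\}$. Its complement in
\[
\R^{n+1}\cup\{\infty\}=S^{n+1}=(S^{n-1}\times D^2)\cup(D^n\times S^1)
\]
is $D^n\times S^1$. The summand is this complement with an open ball around
$\infty$ removed, which is $(S^1\times D^n)\,\natural\,(S^n\times D^1)$.
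Altogether
\[
\Omega\cong\natural_e\,S^n\times D^1\ \natural_c\,S^1\times D^n ,
\]
and \eqref{rules} gives the second claim.
\end{proof}

Recording the point $p=(|x|^2,t)$, we can write
\[
\widehat\Omega=\{(p,x,y)\in P\times\K\times\K \;:\;
|x|^2=u(p),\ |y|^2=g(p)\}.
\]
Both $\widehat\Omega$ and $\widehat Q$ project to $P$, with exactly one point
over each corner. Let $C\subset\widehat\Omega$ and $B\subset\widehat Q$ be the
sets of these points. Each has $2e-2c+2$ elements.

\begin{lemma}\label{product}
There is a continuous map $h:\widehat\Omega\to\widehat Q$ with $h^{-1}(B)=C$
which is a smooth submersion outside $C$.
\end{lemma}

\begin{proof}
By rescaling, identify $\widehat Q\setminus B$ with
$\{(p,z)\in P^*\times\K : |z|^2=u(p)g(p)\}$. Outside $C$ set
\[
h(p,x,y)=(p,xy),
\]
and send each point of $C$ to the point of $B$ over the same corner. Then $h$
commutes with the projections to $P$. It is continuous along $C$ because
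$\widehat Q$ is compact and has a single point over each corner.

Let $(p_0,x_0,y_0)\notin C$. Suppose that $x_0\neq0$, the case $y_0\neq0$ being
symmetric. For $(p,z)$ near $(p_0,x_0y_0)$ in $\widehat Q\setminus B$, put
$x=\sqrt{u(p)}\,x_0/|x_0|$, and let $y$ be the unique solution of the linear
equation $xy=z$. Then $|y|^2=g(p)$, so $(p,z)\mapsto(p,x,y)$ is a smooth local
section of $h$ through $(p_0,x_0,y_0)$. Hence $h$ is a submersion there.
\end{proof}

The next lemma shows that smoothness along $C$ comes for free.

\begin{lemma}\label{flatten}
Let $f:M\to N$ be a continuous map of closed manifolds which is a smooth
submersion outside $f^{-1}(B)$, where $B\subset N$ is finite. Then some smooth
map $M\to N$ has all its critical points in $f^{-1}(B)$.
\end{lemma}

\begin{proof}
Choose disjoint charts $\R^d\subset N$ centered at the points of $B$. We modify
$f$ over each of them. For $j\geq1$, let $\alpha_j:[0,\infty)\to[0,1]$ be smooth
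and nondecreasing, equal to $0$ near $0$ and to $1$ on $[1/j,\infty)$. The maps
$f_j=\alpha_j(|f|)f$ vanish near $f^{-1}(0)$, so they are smooth on
$f^{-1}(\R^d)$. They all equal $f$ outside the compact set $L=\{|f|\leq1\}$.
Take $\varepsilon_j>0$ proportional to $2^{-j}/(1+\|f_j\|_{C^j(L)})$, with
$\sum\varepsilon_j=1$. Then $\sum\varepsilon_jf_j$ converges with all its
derivatives. Its sum is therefore smooth, and it equals $\psi\circ f$, where
\[
\psi(w)=\lambda(|w|)\,w,\qquad \lambda=\sum\varepsilon_j\alpha_j .
\]
On $(0,\infty)$ the function $\lambda$ is smooth, positive and nondecreasing,
so $r\lambda(r)$ has positive derivative. Thus $\psi$ restricts to a
diffeomorphism of $\R^d\setminus\{0\}$, and it is the identity outside the unit
ball. Replacing $f$ by $\psi\circ f$ over each chart gives the required map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upbound}]
Let $\Delta$ be the complement in $\Sigma$ of an open disk centered at a point
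$q$. We recall why $\Sigma\setminus\{q\}\cong{\rm int}(\Delta)$ is
diffeomorphic to $\R^{2n}$. For $n=4,8$ this follows from Smale's theorem that
a compact contractible smooth manifold of dimension at least $6$ with simply
connected boundary is diffeomorphic to a disk \cite[Theorem 5.1]{Sm}. For
$n=2$, embed $\Delta$ in $S^4$ and cap off its complement, obtaining $\Sigma'$
with $\Sigma\,\sharp\,\Sigma'\cong S^4$. Mazur's argument \cite{Ma,Mi1} then
applies: the two bracketings of the infinite sum
$\Sigma\,\sharp\,\Sigma'\,\sharp\,\Sigma\,\sharp\,\Sigma'\,\sharp\cdots$
identify it with $\R^4$ and with $\Sigma\setminus\{q\}$.

Compactifying, we get a homeomorphism $\Sigma\to S^{2n}$ which is a
diffeomorphism outside $q$. Forming the connected sum away from $q$, we get a
homeomorphism $\theta:\Sigma\,\sharp\,\widehat\Omega\to\widehat\Omega$ with the
same property. Since $\widehat\Omega$ is connected and $C$ is nonempty, we can
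compose $\theta$ with a diffeomorphism so that $\theta(q)\in C$.

By Lemma \ref{product}, the continuous map $f=h\circ\theta$ is a smooth
submersion outside $f^{-1}(B)=\theta^{-1}(C)$, a set of $2e-2c+2$ points. By
Lemma \ref{identify}, its source is $\Sigma\,\sharp\,M_{e,c}$ and its target is
$N_c$. Lemma \ref{flatten} finishes the proof.
\end{proof}

\end{document}
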